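\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{{\rm E}}
\newcommand{\AICc}{{\rm AICc}}
\newcommand{\MAICc}{{\rm MAICc}}

\begin{document}

\title{A short proof that the corrected Akaike information criterion is inadmissible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multivariate linear regression with unknown covariance, Matsuda proved that the corrected Akaike information criterion can be improved as an estimator of the realized Kullback--Leibler discrepancy.
We give a short, self-contained proof.
Because a Wishart matrix is negatively correlated with its inverse, the problem reduces to one with known covariance, which we solve by regressing one column of a normal matrix on the others.
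No matrix derivative formulas are needed, and the theorem is obtained under a weaker condition on the dimensions and for a wider range of estimators.
\end{abstract}

\section{Introduction}
Let $Y \in \mathbb{R}^{n \times q}$ follow the multivariate linear regression model
\begin{align}
Y \sim {\rm N}_{n,q}(XB, I_n, \Sigma), \label{model}
\end{align}
where the design matrix $X \in \mathbb{R}^{n \times p}$ has rank $p$, and both $B \in \mathbb{R}^{p \times q}$ and $\Sigma \succ O$ are unknown.
Throughout, we write
\begin{align*}
m=n-p, \qquad k=n-p-q-1,
\end{align*}
and assume $k>0$.
Maximizing the likelihood gives $\hat{B}=(X^{\top}X)^{-1}X^{\top}Y$ and $\hat{\Sigma}=(Y-X\hat{B})^{\top}(Y-X\hat{B})/n$.
The fitted model is assessed by its Kullback--Leibler discrepancy
\begin{align*}
d = nq\log(2\pi)+n\log\det\hat{\Sigma}+n\tr(\hat{\Sigma}^{-1}\Sigma)+\tr(\hat{\Sigma}^{-1}(\hat{B}-B)^{\top}X^{\top}X(\hat{B}-B)).
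\end{align*}
The criterion of \cite{Akaike} estimates $d$ with a bias.
Removing the bias \citep{Sugiura,Hurvich,Bedrick} leads to the corrected criterion\footnote{This is the exactly unbiased normalization, used in the proof of Theorem~4.1 of \cite{Matsuda24}. The display in Section~3.3 of that paper differs from it by the constant $nq$. Our numbered references are to its arXiv version.}
\begin{align*}
\AICc = nq\log(2\pi)+n\log\det\hat{\Sigma}+\frac{nq(n+p)}{k}.
\end{align*}

An unbiased estimator of a loss need not be admissible.
\cite{Johnstone} showed this for the quadratic loss of a normal mean vector, and \cite{MS} treated a normal mean matrix; \cite{Fourdrinier} survey the subject.
\citet[Theorem~4.1]{Matsuda24} found the same phenomenon for AICc.
He proved that
\begin{align}
\MAICc = \AICc - c\tr(\hat{\Sigma}(\hat{B}^{\top}X^{\top}X\hat{B})^{-1}) \label{maicc}
\end{align}
dominates AICc as an estimator of $d$ whenever
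\begin{align}
0<c\leq\bar{c}=\frac{4n^2}{m(qm+2)}\left(p-2q-2-\frac{q^2+q-2}{k}\right). \label{cbar}
\end{align}
His proof, the only earlier one that we know, evaluates the risk difference exactly.
It applies Stein's identity twice while the Wishart matrix $W$ of residuals is held fixed.
This requires three matrix derivative lemmas, and the resulting expressions are then averaged using formulas for $\E[\tr(W^{-1})W]$ and $\E[WAW^{-1}]$.

In this study, we average over $W$ first.
The effect of estimating $\Sigma$ on the cross term of the risk difference then appears as a single negative term, which can be dropped without being evaluated.
What remains is the cross term for known covariance, and the partitioned inverse formula reduces it to Johnstone's calculation for a vector.
The same partitioned inverse gives the Wishart moment that we need.
From \cite{Matsuda24} we keep the estimator, the canonical form, the expansion of the squared error and the use of the Cauchy--Schwarz inequality.
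The auxiliary identities below are also known, and we prove them so that the argument is complete.
Our contribution is the reduction to known covariance and the column-by-column derivation.

Section~\ref{sec:loss} sets up loss estimation and treats the case of known covariance.
Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:concl} concludes.
The Appendix contains two elementary lemmas and their proofs.

\section{Preliminaries on loss estimation}\label{sec:loss}

\subsection{Domination}
Two estimators $\lambda_0$ and $\lambda_1$ of a random loss $d$ are compared through
\begin{align*}
D=(\lambda_1-d)^2-(\lambda_0-d)^2.
\end{align*}
To show that $\lambda_1$ dominates $\lambda_0$, and hence that $\lambda_0$ is inadmissible, we prove that $D$ is integrable and $\E[D]<0$ at every parameter value.
The mean squared error of $\lambda_1$ is then at most that of $\lambda_0$, and is strictly smaller whenever the latter is finite.

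\subsection{A normal mean vector}
We use the second-order form of Stein's identity, in which $\Delta=\sum_i\partial_i^2$ is the Laplacian.

\begin{proposition}[\citealp{Stein,Johnstone}]\label{prop_stein}
Let $z\sim{\rm N}_p(\theta,I_p)$, and let $g$ be twice continuously differentiable outside a linear subspace of codimension at least two.
If $(1+\|z\|^2)(|g|+|\partial_i g|+|\partial_i^2 g|)$ has finite mean for each $i$, then
\begin{align*}
\E[(\|z-\theta\|^2-p)g(z)]=\E[\Delta g(z)].
\end{align*}
\end{proposition}
\begin{proof}
The density $\varphi$ of $z$ satisfies $\Delta\varphi=(\|z-\theta\|^2-p)\varphi$.
Almost every line parallel to the $i$-th axis misses the subspace.
On almost every such line, $g\,\partial_i\varphi-\varphi\,\partial_i g$ and its derivative $g\,\partial_i^2\varphi-\varphi\,\partial_i^2 g$ are both integrable, so the derivative integrates to zero.
Integrate over the lines and sum over $i$.
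\end{proof}

Johnstone's improvement rests on the function $\|v\|^{-2}$ of $v\in\mathbb{R}^{\nu}$, for which
\begin{align}
\Delta\|v\|^{-2}=-2(\nu-4)\|v\|^{-4} \qquad (v\neq 0). \label{radial}
\end{align}
If $v\sim{\rm N}_{\nu}(\mu,I_{\nu})$ and $\nu\geq5$, then, since the density is at most one,
\begin{align}
\E[\|v\|^{-4}]\leq 1+\int_{\|x\|\leq1}\|x\|^{-4}\,{\rm d}x<\infty \quad \text{uniformly in $\mu$.} \label{finite}
\end{align}

\subsection{A normal mean matrix}
For a symmetric $q\times q$ matrix $A$, the Cauchy--Schwarz inequality for its eigenvalues reads
\begin{align}
(\tr A)^2\leq q\tr(A^2). \label{cs}
\end{align}
The next bound is implicit in Theorem~2.1 of \cite{Matsuda24}, where it comes from matrix differentiation.
We derive it from \eqref{radial}.

\begin{proposition}\label{prop_known}
Let $Z\sim{\rm N}_{p,q}(M,I_p,I_q)$ with $p\geq q+4$, and let $A=(Z^{\top}Z)^{-1}$.
Then $\E[(\tr A)^2]<\infty$ and
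\begin{align*}
\E[(\|Z-M\|_{\rm F}^2-pq)\tr A]\leq-2(p-2q-2)\E[\tr(A^2)].
\end{align*}
\end{proposition}
\begin{proof}
Let $z$ and $\theta$ be the $j$-th columns of $Z$ and $M$.
Condition on the matrix $U$ of the other columns of $Z$, and write $z=Ub+v$ with $U^{\top}v=0$.
By Lemma~\ref{lem_column},
\begin{align*}
A_{jj}=\frac{1}{\|v\|^2},\qquad (A^2)_{jj}=\frac{1+\|b\|^2}{\|v\|^4},\qquad \tr A=\tr((U^{\top}U)^{-1})+\frac{1+\|b\|^2}{\|v\|^2}.
\end{align*}
The residual $v$ is normal with identity covariance in a space of dimension $\nu=p-q+1\geq5$.
Thus \eqref{finite} gives $\E[A_{jj}^2]<\infty$ for each $j$, and so $\E[(\tr A)^2]<\infty$.

Now regard $\tr A$ as a function of $z$.
The quadratic form $\|b\|^2=z^{\top}U(U^{\top}U)^{-2}U^{\top}z$ has Laplacian $2\tr((U^{\top}U)^{-1})$.
Since $b$ and $v$ depend on orthogonal components of $z$, the product rule has no cross term, and \eqref{radial} yields
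\begin{align*}
\Delta_z\tr A=\frac{2\tr((U^{\top}U)^{-1})}{\|v\|^2}-2(p-q-3)\frac{1+\|b\|^2}{\|v\|^4}
=2A_{jj}\tr A-2(p-q-2)(A^2)_{jj}.
\end{align*}
The function is smooth outside the column space of $U$, which has codimension $\nu$.
It and its first two derivatives are bounded by $C_U(1+\|z\|^2)(1+\|v\|^{-4})$ for a constant $C_U$.
By \eqref{finite} and the conditional independence of $Ub$ and $v$, Proposition~\ref{prop_stein} applies given $U$.
Averaging over $U$, which is allowed because $\tr A$ is square integrable, we get
\begin{align*}
\E[(\|z-\theta\|^2-p)\tr A]=2\E[A_{jj}\tr A-(p-q-2)(A^2)_{jj}].
\end{align*}
Sum over $j$ and use \eqref{cs}.
\end{proof}

\section{Domination of the corrected AIC}\label{sec:main}
We prove the following statement, which contains Matsuda's theorem.

\begin{theorem}\label{th_main}
In the model \eqref{model}, suppose that $k>0$ and $p\geq2q+3$, and put
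\begin{align*}
c^*=\frac{4n^2(p-2q-2)}{k(qm+2)}.
\end{align*}
For every $c\in(0,c^*]$, the estimator MAICc in \eqref{maicc} dominates AICc.
More precisely, $D=(\MAICc-d)^2-(\AICc-d)^2$ is integrable and $\E[D]<0$ for all $B$ and $\Sigma$.
\end{theorem}
\begin{proof}
Put $Z=(X^{\top}X)^{1/2}\hat{B}\Sigma^{-1/2}$, $M=\E[Z]$ and $W=n\Sigma^{-1/2}\hat{\Sigma}\Sigma^{-1/2}$.
By normal least squares theory \citep{Anderson}, $Z\sim{\rm N}_{p,q}(M,I_p,I_q)$ and $W\sim W_q(m,I_q)$ are independent.
Define
\begin{align*}
A=(Z^{\top}Z)^{-1},\qquad Q=nI_q+(Z-M)^{\top}(Z-M),\qquad T=\tr(AW).
\end{align*}
Then $\MAICc-\AICc=-cT/n$ and $d-\AICc=n\{\tr(QW^{-1})-q(n+p)/k\}$, so that
\begin{align}
D=\frac{c^2}{n^2}T^2+2cT\left(\tr(QW^{-1})-\frac{q(n+p)}{k}\right). \label{diff}
\end{align}

Given $Z$, the positive definite matrices $A$ and $Q$ are fixed.
Lemma~\ref{lem_wishart}, together with \eqref{cs} and $\tr(AQ)>0$, gives
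\begin{align*}
\E[T\mid Z]=m\tr A,\quad \E[T^2\mid Z]\leq m(qm+2)\tr(A^2),\quad \E[T\tr(QW^{-1})\mid Z]<\frac{m}{k}\tr A\,\tr Q.
\end{align*}
The three variables on the left are nonnegative, and the right sides have finite means by Proposition~\ref{prop_known}.
Hence $D$ is integrable.
Since $\tr Q-q(n+p)=\|Z-M\|_{\rm F}^2-pq$, substitution in \eqref{diff} gives
\begin{align*}
\E[D\mid Z]<\frac{c^2m(qm+2)}{n^2}\tr(A^2)+\frac{2cm}{k}(\|Z-M\|_{\rm F}^2-pq)\tr A.
\end{align*}
Taking expectations and applying Proposition~\ref{prop_known}, we conclude that
\begin{align*}
\E[D]<cm\left(\frac{c(qm+2)}{n^2}-\frac{4(p-2q-2)}{k}\right)\E[\tr(A^2)]\leq0
\end{align*}
for $0<c\leq c^*$.
\end{proof}

\begin{corollary}[{\citealp[Theorem~4.1]{Matsuda24}}]
If $n-p-q-1>0$ and the constant $\bar{c}$ in \eqref{cbar} is positive, then MAICc dominates AICc for every $c\in(0,\bar{c}]$.
In particular, AICc is inadmissible.
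\end{corollary}
\begin{proof}
Since $q^2+q-2\geq0$, we have $0<\bar{c}\leq(k/m)c^*$.
Thus $p\geq2q+3$ and $\bar{c}<c^*$, and Theorem~\ref{th_main} applies.
\end{proof}

Note that the condition $p\geq2q+3$ is the one that \cite{Matsuda24} obtained for known covariance, and it now suffices at every sample size for which AICc is defined.
For example, $(n,p,q)=(14,7,2)$ gives $\bar{c}=0$ but $c^*=49/4$.

Note also that the mean squared error of AICc is finite exactly when $k\geq3$.
Indeed, $n\tr(W^{-1})\leq\tr(QW^{-1})\leq\tr Q\,\tr(W^{-1})$, and each $(W^{-1})_{jj}$ is the reciprocal of a $\chi^2_{k+2}$ variable, as shown in the proof of Lemma~\ref{lem_wishart}.
For $k=1,2$, both criteria therefore have infinite mean squared error, and domination has to be understood as $\E[D]<0$.
This is the quantity that Matsuda's proof evaluates, and Theorem~\ref{th_main} covers these cases too.

\section{Conclusion}\label{sec:concl}
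The inadmissibility of AICc follows from its analogue for known covariance, because $\tr(AW)$ and $\tr(QW^{-1})$ are negatively correlated given $Z$.
Evaluating the dropped term $\tr(AQ)$ by Stein's identity would require mixed derivatives across the columns of $Z$.
Using only its sign avoids this work and still gives a constant larger than $\bar{c}$.
We do not claim that $c^*$ is optimal, and it would be of interest to find the largest constant for which domination holds.

\appendix

\section{Partitioned inverse formula}
The following form of the partitioned inverse is classical in regression analysis \citep{Anderson}.
When $q=1$, the terms containing $U$ or $b$ are read as zero.

\begin{lemma}\label{lem_column}
Let $Z$ have $q$ linearly independent columns, and let $A=(Z^{\top}Z)^{-1}$.
Let $z$ be the $j$-th column and $U$ the matrix of the other columns, and put $b=(U^{\top}U)^{-1}U^{\top}z$ and $v=z-Ub$.
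Then
\begin{align*}
A_{jj}=\frac{1}{\|v\|^2},\qquad (A^2)_{jj}=\frac{1+\|b\|^2}{\|v\|^4},\qquad \tr A=\tr((U^{\top}U)^{-1})+\frac{1+\|b\|^2}{\|v\|^2}.
\end{align*}
\end{lemma}
\begin{proof}
We may take $j=q$.
From $Z=(U,v)\left(\begin{smallmatrix}I&b\\0&1\end{smallmatrix}\right)$ and $U^{\top}v=0$,
\begin{align*}
A=\begin{pmatrix}(U^{\top}U)^{-1}&0\\0&0\end{pmatrix}+\frac{1}{\|v\|^2}\begin{pmatrix}-b\\1\end{pmatrix}\begin{pmatrix}-b\\1\end{pmatrix}^{\top}.
\end{align*}
Read off the last diagonal entry, the squared norm of the last column, and the trace.
\end{proof}

\section{Wishart moments}
These moments can also be deduced from Section~3.3 of \cite{Gupta}.
Our derivation uses only the mean, variance and reciprocal mean of a chi-square variable.

\begin{lemma}\label{lem_wishart}
Let $W\sim W_q(m,I_q)$ with $k=m-q-1>0$, let $A$ and $Q$ be fixed symmetric matrices, and put $T=\tr(AW)$.
Then $\E[T]=m\tr A$, ${\rm Var}[T]=2m\tr(A^2)$ and
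\begin{align*}
\E[T\tr(QW^{-1})]=\frac{m\tr A\,\tr Q-2\tr(AQ)}{k}.
\end{align*}
\end{lemma}
\begin{proof}
The law of $W$ is invariant under orthogonal conjugation, so we may assume $A={\rm diag}(a_1,\dots,a_q)$.
Write $W=G^{\top}G$, where $G\in\mathbb{R}^{m\times q}$ has independent ${\rm N}(0,1)$ entries.
Then $T=\sum_i a_iW_{ii}$ with independent $W_{ii}\sim\chi^2_m$, which gives the mean and variance.

Apply Lemma~\ref{lem_column} to the $j$-th column of $G$.
Then $(W^{-1})_{jj}=\|v\|^{-2}$ and $W_{jj}=\|Ub\|^2+\|v\|^2$.
Given $U$, the variables $\|Ub\|^2\sim\chi^2_{q-1}$ and $\|v\|^2\sim\chi^2_{k+2}$ are independent, and $W_{ii}$ is fixed for $i\neq j$.
Since $\E[1/\chi^2_{k+2}]=1/k$,
\begin{align*}
\E[W_{ii}(W^{-1})_{jj}]=\frac{m}{k}\quad(i\neq j),\qquad \E[W_{jj}(W^{-1})_{jj}]=1+\frac{q-1}{k}=\frac{m-2}{k}.
\end{align*}
For $l\neq j$, the variable $W_{ii}(W^{-1})_{jl}$ is integrable because $2|(W^{-1})_{jl}|\leq(W^{-1})_{jj}+(W^{-1})_{ll}$.
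It changes sign with the $j$-th column of $G$, so its mean is zero.
Therefore $\E[TW^{-1}]=\{m(\tr A)I_q-2A\}/k$.
Multiply by $Q$ and take the trace.
\end{proof}

\end{document}
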